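\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Mean Li-Yorke chaos in stable sets]{A short proof of mean Li-Yorke chaos in the closures of stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Huang, Li and Ye that, for an ergodic
measure of positive entropy, the closures of the stable and unstable sets of
almost every point share a Mycielski set which is mean Li-Yorke scrambled of all
orders in both time directions. The proof needs only the basic rules for
conditional entropy, conditional measures, Fatou's lemma and Mycielski's theorem.
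Excellent partitions, the Rokhlin-Sinai description of the Pinsker
$\sigma$-algebra and the ergodicity of relative products are not used.
\end{abstract}

\maketitle

\section{Introduction}
In what follows $(X,T)$ is a \emph{topological dynamical system} (t.d.s.): $X$ is
a compact space with metric $d$, and $T\colon X\to X$ is a homeomorphism. The
\emph{stable set} and the \emph{unstable set} of $x\in X$ are
\[
W^s(x,T)=\Big\{y\in X:\lim_{k\to+\infty}d(T^kx,T^ky)=0\Big\},\qquad
W^u(x,T)=W^s(x,T^{-1}).
\]

Positive entropy forces both chaotic pairs and non-trivial stable sets.
Blanchard, Glasner, Kolyada and Maass \cite{BGKM} derived Li-Yorke chaos from it.
Blanchard, Host and Ruette \cite{BHR} showed that $W^s(x,T)\ne\{x\}$ almost
everywhere for each ergodic measure of positive entropy. Downarowicz \cite{D}
strengthened the first of these results to chaos DC2, which is Li-Yorke chaos for
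time averages of the distance. Huang, Li and Ye \cite{HLY} then brought the three
results together by means of the following notion.

Let $n\ge2$ and $\eta>0$. A tuple $(x_1,\dots,x_n)$ is \emph{mean Li-Yorke
$n$-scrambled with modulus $\eta$} when
\begin{gather}
\liminf_{N\to+\infty}\frac1N\sum_{k=1}^N\max_{i<j}d(T^kx_i,T^kx_j)=0,\label{close}\\
\limsup_{N\to+\infty}\frac1N\sum_{k=1}^N\min_{i<j}d(T^kx_i,T^kx_j)\ge\eta.\label{far}
\end{gather}
The same words are applied to a set all of whose $n$-tuples of distinct points
have this property. A \emph{Mycielski set} is a non-empty countable union of
Cantor sets. The purpose of this note is to give a simpler proof of the main
theorem of \cite{HLY}, and of its companion on entropy tuples.

\begin{thm}[Huang, Li and Ye]\label{thm-1}
Let $\mu$ be an ergodic invariant measure of a t.d.s.\ $(X,T)$ with
$h_\mu(T)>0$. There are constants $\eta_n>0$, $n\ge2$, with the following
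property. For $\mu$-a.e.\ $x$, the set
$\overline{W^s(x,T)}\cap\overline{W^u(x,T)}$ contains a Mycielski set $K_x$ which,
for all $n\ge2$, is mean Li-Yorke $n$-scrambled with modulus $\eta_n$ under both
$T$ and $T^{-1}$.
\end{thm}

\begin{thm}[Huang, Li and Ye]\label{thm-2}
Let $(X,T)$ be a t.d.s.\ of positive entropy, let $n\ge2$, and let $E_n(X,T)$ be
its set of topological entropy $n$-tuples. The asymptotic tuples in $E_n(X,T)$
are dense in $E_n(X,T)$, and so are the mean Li-Yorke $n$-scrambled tuples in
$E_n(X,T)$.
\end{thm}

Let $\mu_x$ be the conditional measures of $\mu$ over the Pinsker
$\sigma$-algebra. As in \cite{HLY}, we find $K_x$ by applying Mycielski's theorem
in $\supp(\mu_x)$, a plan which goes back to \cite{BGKM}. In \cite{HLY} the
hypotheses of Mycielski's theorem come from two pieces of structure theory.
\begin{enumerate}
\item[(A)] There is an \emph{excellent partition}, whose tail is the Pinsker
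$\sigma$-algebra and whose future has its atoms inside stable sets
\cite[Lemmas 1--4]{BHR}. Together with the reverse martingale theorem and a
comparison of supports of conditional measures, this shows that stable sets are
dense in $\supp(\mu_x)$.
\item[(B)] The measures $\mu_x$ are non-atomic, and all the relative products
$\int\mu_x\times\dots\times\mu_x\,d\mu(x)$ are ergodic. Their generic points
satisfy \eqref{far}. Already for two factors this ergodicity is a substantial
fact; in \cite[Lemma 7]{BHR} it is deduced from Furstenberg's theory of isometric
extensions.
\end{enumerate}
The extensions of the theorem to ordered amenable groups \cite{HJ} and to
averages along sequences \cite{LQ} follow the same scheme. The recent approach of
Liu \cite{Liu} to Li-Yorke chaos along sequences rests on relative mixing over
the Pinsker factor, which is stronger than the ergodicity in (B).

We use neither (A) nor (B). In place of (A), we fix an open set $U$ and show that
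a single set has zero entropy, namely the set of $x$ whose stable set meets
$U\cap\supp(\mu_x)$. This requires us to keep one conditional entropy positive;
no tail $\sigma$-algebra is identified and no limit of measures is taken. In
place of (B), we note that \eqref{far} is unaffected when each $x_i$ moves in its
own stable set. So \emph{one} typical tuple satisfying \eqref{far} yields a dense
set of them, and Fatou's lemma supplies that tuple. That $\supp(\mu_x)$ is
perfect then follows from the case $n=2$.

Several ideas below are borrowed. Adding finer and finer partitions with long
delays is the device of Rokhlin and Sinai \cite{RS}, and its link with asymptotic
pairs is due to \cite{BHR}. The result closest to our first step is
\cite[Corollary 2]{BHR}: a two-set partition of positive entropy separates an
asymptotic pair. (For diffeomorphisms compare \cite[Theorem B]{LY}.) There it is
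a consequence of (A); here a form of it is proved directly and replaces (A). The
constancy of time averages on stable sets is the starting point of Hopf's
classical argument. Fatou's lemma is also used to find separated orbits in
\cite{Liu}, in combination with relative mixing.

\section{Preliminaries}
Fix a $T$-invariant Borel probability measure $\mu$. Partitions are finite and
Borel, and are identified with the algebras they generate. All $\sigma$-algebras
consist of Borel sets. For a partition $\alpha$ put
$\alpha_m^n=\bigvee_{k=m}^nT^{-k}\alpha$ and $\alpha^-=\alpha_1^\infty$. We write
$H$ for $H_\mu$, and
\[
h(\alpha)=\lim_{N\to\infty}\tfrac1N H(\alpha_0^{N-1})=H(\alpha|\alpha^-).
\]
We use the basic properties of conditional entropy \cite[Chapter 4]{W}: the chain
rule, monotonicity, continuity along increasing sequences of conditioning
$\sigma$-algebras, and the fact that $H(\alpha|\mathcal F)=0$ exactly when
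$\alpha\subset\mathcal F$ (mod $\mu$). By the chain rule and invariance,
\begin{equation}\label{block}
H(\alpha_0^{N-1}|\alpha_N^\infty)
=\sum_{j=0}^{N-1}H(T^{-j}\alpha|\alpha_{j+1}^\infty)=Nh(\alpha).
\end{equation}

Each $\sigma$-algebra $\mathcal F$ has \emph{conditional measures}
$\mu_x^{\mathcal F}$, $x\in X$ \cite[Chapter 5]{EW}. These are Borel probability
measures, unique for a.e.\ $x$, such that for every Borel set $B$ the function
$x\mapsto\mu_x^{\mathcal F}(B)$ is an $\mathcal F$-measurable version of
$\mathbb E(1_B|\mathcal F)$. If $B\in\mathcal F$ (mod $\mu$), then
$\mu_x^{\mathcal F}(B)=1_B(x)$ a.e.; in other words,
\begin{equation}\label{same}
\text{for $\mu$-a.e.\ $x$,}\qquad
1_B(y)=1_B(x)\ \text{ for $\mu_x^{\mathcal F}$-a.e.\ $y$.}
\end{equation}

The \emph{Pinsker $\sigma$-algebra} $P_\mu(T)$ consists of the Borel sets $A$
with $h(\{A,X\setminus A\})=0$. Directly from this definition, it is
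$T$-invariant and equals $P_\mu(T^{-1})$. We denote its conditional measures by
$\mu_x$ and put $S_x=\supp(\mu_x)$. By uniqueness, $T\mu_x=\mu_{Tx}$ a.e.

Fix a countable base $\{U_i\}_{i\ge1}$ of $X$, and let
\[
B_i=\{x:\mu_x(U_i)>0\}\in P_\mu(T).
\]
The complement of $S_x$ is the union of those $U_i$ for which $x\notin B_i$.
Hence $S_x=S_y$ whenever $x$ and $y$ belong to the same sets $B_i$. Moreover
$\mu(U_i\setminus B_i)=\int_{X\setminus B_i}\mu_x(U_i)\,d\mu(x)=0$. These two
remarks and \eqref{same} show that
\begin{equation}\label{support}
\text{for $\mu$-a.e.\ $x$,}\qquad x\in S_x
\quad\text{and}\quad S_y=S_x\ \text{ for $\mu_x$-a.e.\ $y$.}
\end{equation}
A superscript $(n)$ denotes the $n$-fold product of a set, a map or a measure.
The measure
\[
\lambda_n=\lambda_n(\mu)=\int_X\mu_x^{(n)}\,d\mu(x)
\]
is $T^{(n)}$-invariant, because $T\mu_x=\mu_{Tx}$.

The next lemma is the one entropy computation that we need. It is a classical
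consequence of Pinsker's formula (compare the proof of \cite[Lemma 4]{BHR}), but
it is just as quickly obtained from the chain rule.

\begin{lem}\label{delay}
Let $\xi,\alpha,\beta$ be partitions, with $\alpha$ finer than $\xi$. Then
\[
\sup_{k\ge0}H\big(\xi\,\big|\,(\alpha\vee T^{-k}\beta)^-\big)\ge H(\xi|\alpha^-).
\]
\end{lem}

\begin{proof}
Put $\gamma=\alpha\vee\beta$ and
$\mathcal F_k=(\alpha\vee T^{-k}\beta)^-=\alpha_1^k\vee\gamma_{k+1}^\infty$. As
in \eqref{block},
\[
H(\alpha_0^{N-1}|\gamma_N^\infty)
=\sum_{j=0}^{N-1}H(T^{-j}\alpha|\alpha_{j+1}^{N-1}\vee\gamma_N^\infty)
=\sum_{k=0}^{N-1}H(\alpha|\mathcal F_k).
\]
Therefore
\begin{align*}
Nh(\gamma)=H(\gamma_0^{N-1}|\gamma_N^\infty)
&\le H(\alpha_0^{N-1}|\gamma_N^\infty)+H(\gamma_0^{N-1}|\alpha_0^{N-1})\\
&\le N\sup_kH(\alpha|\mathcal F_k)+H(\gamma_0^{N-1})-H(\alpha_0^{N-1}).
\end{align*}
Dividing by $N$ and letting $N\to\infty$ gives
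$\sup_kH(\alpha|\mathcal F_k)\ge h(\alpha)=H(\alpha|\alpha^-)$. Now
$H(\xi|\mathcal F_k)=H(\alpha|\mathcal F_k)-H(\alpha|\xi\vee\mathcal F_k)$ and
$\mathcal F_k\supset\alpha^-$, so
\[
\sup_kH(\xi|\mathcal F_k)\ge H(\alpha|\alpha^-)-H(\alpha|\xi\vee\alpha^-)
=H(\xi|\alpha^-).\qedhere
\]
\end{proof}

We quote Mycielski's theorem in the following form.

\begin{lem}[{\cite[Theorem 1]{My}}]\label{Myc}
Let $S$ be a non-empty compact metric space without isolated points, and let
$M_n\subset S^{(n)}$, $n\ge2$, be dense $G_\delta$ sets. Then $S$ has a dense
Mycielski subset all of whose $n$-tuples of distinct points lie in $M_n$, for
every $n\ge2$.
\end{lem}

\section{Proofs of the main results}
We first show that stable sets are dense in the sets $S_x$. Both theorems are
then deduced from this.

\subsection{Stable sets in the fibres of the Pinsker factor}
For ergodic measures of positive entropy the following statement is
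\cite[Lemma 3.1]{HLY}, where it is derived from (A).

\begin{lem}\label{dense}
For $\mu$-a.e.\ $x$, the set $V(x)=W^s(x,T)\cap S_x$ is dense in $S_x$.
\end{lem}

\begin{proof}
Fix a member $U$ of the countable base, and let
\[
R=\{x\in X:V(x)\cap U\ne\emptyset\}.
\]
We have to show that a.e.\ $x$ with $\mu_x(U)>0$ lies in $R$. Let $A$ be a Borel
subset of $R$ of largest measure, so that every Borel subset of $R$ is contained
in $A$ (mod $\mu$). By \eqref{support} we have $x\in V(x)$ a.e., and hence
$U\subset A$ (mod $\mu$). It is enough to prove that $A\in P_\mu(T)$, for then
\[
\mu_x(U)\le\mu_x(A)=1_A(x)\quad\text{for $\mu$-a.e.\ }x.
\]

Let $\xi=\{A,X\setminus A\}$, and suppose on the contrary that
$H(\xi|\xi^-)>c>0$. For $i\ge1$ let $\beta_i$ be a partition into sets of
diameter less than $1/i$ which refines $\{B_i,X\setminus B_i\}$. Starting from
$\alpha_0=\xi$, use Lemma~\ref{delay} to choose $k_1,k_2,\dots$ in turn so that
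\[
\alpha_i=\alpha_{i-1}\vee T^{-k_i}\beta_i
\quad\text{satisfies}\quad H(\xi|\alpha_i^-)>c.
\]
The $\sigma$-algebras $\alpha_i^-$ increase, so $\mathcal F=\bigvee_i\alpha_i^-$
satisfies $H(\xi|\mathcal F)\ge c$. We obtain a contradiction by showing that
$A\in\mathcal F$ (mod $\mu$).

By construction $\mathcal F$ contains $T^{-k}\beta_i$ for all $k>k_i$. It also
contains each $B_i$ (mod $\mu$). Indeed, $\zeta=\{B_i,X\setminus B_i\}$ has zero
entropy, so \eqref{block} gives
$\zeta\subset\zeta_{k_i+1}^\infty\subset\mathcal F$ (mod $\mu$). Apply
\eqref{same} to these countably many sets. We get a Borel set $X_0$ of full
measure such that, for $x\in X_0$ and $\mu_x^{\mathcal F}$-a.e.\ $y$,
\[
d(T^kx,T^ky)<1/i\ \text{ for all $i$ and all $k>k_i$},
\qquad\text{and}\qquad S_y=S_x.
\]
For such $x$ and $y$ we have $V(y)=V(x)$.

Let $A'=\{x:\mu_x^{\mathcal F}(A)>0\}\in\mathcal F$. If $x\in A'\cap X_0$, then
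$V(x)=V(y)$ for some $y\in A\subset R$, and so $x\in R$. Thus $A'\subset A$
(mod $\mu$) by the choice of $A$. On the other hand
\[
\mu(A\setminus A')=\int_{X\setminus A'}\mu_x^{\mathcal F}(A)\,d\mu(x)=0.
\]
So $A=A'$ (mod $\mu$), which is the desired contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1}}
For a continuous function $f\colon X^{(n)}\to\mathbb R$ put
\[
f_N(y_1,\dots,y_n)=\frac1N\sum_{k=1}^Nf(T^ky_1,\dots,T^ky_n),\qquad
\bar f=\limsup_{N\to\infty}f_N.
\]
The function $\bar f$ is bounded, Borel and $T^{(n)}$-invariant. Since $f$ is
uniformly continuous, $\bar f$ is constant on every product
$W^s(y_1,T)\times\dots\times W^s(y_n,T)$. For each real $c$ the set
\begin{equation}\label{Gdelta}
\{\bar f\ge c\}=\bigcap_{m\ge1}\bigcup_{N\ge m}\{f_N>c-\tfrac1m\}
\end{equation}
is a $G_\delta$ set.

\begin{lem}\label{spread}
Let $\mu$ be ergodic, let $f\colon X^{(n)}\to\mathbb R$ be continuous, and let
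$c=\int f\,d\lambda_n$. For $\mu$-a.e.\ $x$, the set
$\{\bar f\ge c\}\cap S_x^{(n)}$ is dense in $S_x^{(n)}$.
\end{lem}

\begin{proof}
The function $x\mapsto\int\bar f\,d\mu_x^{(n)}$ is $T$-invariant a.e., hence
a.e.\ constant. By Fatou's lemma and the invariance of $\lambda_n$, its value is
\[
\int\bar f\,d\lambda_n\ge\limsup_{N\to\infty}\int f_N\,d\lambda_n=c.
\]
So $\mu_x^{(n)}(\{\bar f\ge c\})>0$ for a.e.\ $x$. By Lemma~\ref{dense} and
\eqref{support}, it is also true for a.e.\ $x$ that $V(y)$ is a dense subset of
$S_x$ for $\mu_x$-a.e.\ $y$. When $x$ has both properties we can pick one tuple
with $\bar f(y_1,\dots,y_n)\ge c$ and with every $V(y_i)$ a dense subset of
$S_x$. Then $\bar f\ge c$ on the dense subset $V(y_1)\times\dots\times V(y_n)$ of
$S_x^{(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
For $n\ge2$ let
\[
\rho_n(y_1,\dots,y_n)=\min_{i<j}d(y_i,y_j),\qquad
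\eta_n=\int\rho_n\,d\lambda_n\ge0,
\]
and let $M_n$ be the set of $n$-tuples satisfying \eqref{close} and \eqref{far},
with $\eta=\eta_n$, for both $T$ and $T^{-1}$.

Condition \eqref{close} defines a $G_\delta$ set, by \eqref{Gdelta} with
$f=-\max_{i<j}d(y_i,y_j)$ and $c=0$. This set contains $V(x)^{(n)}$, which is
dense in $S_x^{(n)}$ for a.e.\ $x$ by Lemma~\ref{dense}. Condition \eqref{far}
defines the $G_\delta$ set $\{\bar\rho_n\ge\eta_n\}$, to which Lemma~\ref{spread}
applies. The same holds for $T^{-1}$, with the same $\mu_x$ and $\eta_n$. Hence,
by Baire's theorem, for a.e.\ $x$,
\begin{equation}\label{residual}
M_n\cap S_x^{(n)}\ \text{ is a dense $G_\delta$ subset of $S_x^{(n)}$ for all }n\ge2.
\end{equation}

We check that $S_x$ has no isolated points and that $\eta_n>0$. If $\eta_2=0$,
then almost every $S_x$ is a single point, so $\mu_x=\delta_x$ by
\eqref{support}. Then every Borel set lies in $P_\mu(T)$, contrary to
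$h_\mu(T)>0$. Thus $\eta_2>0$, and $M_2$ misses the diagonal. If $z$ were
isolated in $S_x$, then $\{(z,z)\}$ would be an open subset of $S_x^{(2)}$
missing $M_2$. So $S_x$ has no isolated points whenever \eqref{residual} holds.
In particular it is infinite, and $\rho_n$ does not vanish identically on
$S_x^{(n)}=\supp(\mu_x^{(n)})$. Hence $\int\rho_n\,d\mu_x^{(n)}>0$ a.e., and
$\eta_n>0$ for every $n$.

For a.e.\ $x$, Lemma~\ref{Myc} now gives a dense Mycielski subset $K_x$ of $S_x$
whose $n$-tuples of distinct points lie in $M_n$ for all $n\ge2$. Finally
$S_x\subset\overline{W^s(x,T)}\cap\overline{W^u(x,T)}$ a.e., by Lemma~\ref{dense}
for $T$ and for $T^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-2}}
Let $\Delta_n=\{(x,\dots,x):x\in X\}\subset X^{(n)}$. A tuple is
\emph{asymptotic} if its entries lie in one stable set. A tuple
$(x_1,\dots,x_n)\notin\Delta_n$ is a \emph{topological entropy $n$-tuple} if a
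finite open cover has positive topological entropy whenever none of its members
contains all of $x_1,\dots,x_n$ in its closure. As in \cite{HLY}, these tuples
are linked to measures by the following known description, which played no part
in Theorem~\ref{thm-1}.

\begin{pro}[\cite{BGH,Gl} for $n=2$, and \cite{HY}]\label{tuples}
For $n\ge2$,
\[
E_n(X,T)=\overline{\bigcup\nolimits_\mu
\big(\supp(\lambda_n(\mu))\setminus\Delta_n\big)}\setminus\Delta_n,
\]
where $\mu$ runs over the ergodic invariant measures of $(X,T)$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $O\subset X^{(n)}\setminus\Delta_n$ be an open set meeting $E_n(X,T)$. By
Proposition~\ref{tuples} there is an ergodic $\mu$ with $\lambda_n(\mu)(O)>0$.
Its entropy is positive, since otherwise $\mu_x=\delta_x$ a.e.\ and
$\lambda_n(\mu)$ is carried by $\Delta_n$.

By the definition of $\lambda_n(\mu)$, the set $S_x^{(n)}$ lies in
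$\supp(\lambda_n(\mu))$ for a.e.\ $x$, and it meets $O$ for a set of $x$ of
positive measure. Choose $x$ with these two properties, such that $V(x)$ is dense
in $S_x$ and \eqref{residual} holds. Then $O\cap S_x^{(n)}$ is contained in
$E_n(X,T)$ by Proposition~\ref{tuples}. Being non-empty and open in $S_x^{(n)}$,
it meets both $V(x)^{(n)}$, which consists of asymptotic tuples, and $M_n$, which
consists of mean Li-Yorke $n$-scrambled tuples.
\end{proof}

\section{Final remarks}
Downarowicz and Lacroix \cite{DL} obtained from positive entropy a stronger form
of chaos, called DC1$\frac12$. Its version for tuples, \cite[Theorem 4.2]{HLY},
also follows from Lemma~\ref{spread}.

\begin{thm}
In Theorem~\ref{thm-1} the sets $K_x$ can be chosen with the following further
property. For $n\ge2$ and $0<s<1$ there is $t_{n,s}>0$, independent of $x$, such
that for all distinct $x_1,\dots,x_n\in K_x$:
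\begin{enumerate}
\item the times $k\ge1$ with $\max_{i<j}d(T^kx_i,T^kx_j)<t$ have upper density
$1$, for each $t>0$;
\item the times $k\ge1$ with $\min_{i<j}d(T^kx_i,T^kx_j)>t_{n,s}$ have upper
density at least $s$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from \eqref{close} by Markov's inequality. For (2), note that
the invariant function $x\mapsto\mu_x(\{x\})$ equals a constant $a$ almost
everywhere. For a.e.\ $x$ and $\mu_x$-a.e.\ $y$ we have $\mu_y=\mu_x$, by
\eqref{same} applied to the preimages under $x\mapsto\mu_x$ of a countable base
of the space of probability measures. So $\mu_x(\{y\})=a$ for $\mu_x$-a.e.\ $y$.
As $S_x$ is infinite, $a=0$. By Fubini's theorem $\rho_n>0$ holds
$\lambda_n$-a.e.

Let $g_{n,m}=\min\{1,\max\{0,m\rho_n-1\}\}$. This continuous function is at most
the indicator of $\{\rho_n>1/m\}$, and $c_{n,m}=\int g_{n,m}\,d\lambda_n$ tends
to $1$ as $m\to\infty$. By \eqref{Gdelta} and Lemma~\ref{spread}, statement
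\eqref{residual} remains true when $M_n$ is replaced by
$M_n\cap\bigcap_m\{\bar g_{n,m}\ge c_{n,m}\}$. Apply Lemma~\ref{Myc} to these
sets, and take $t_{n,s}=1/m$ with $c_{n,m}\ge s$.
\end{proof}

The versions of Theorems~\ref{thm-1} and~\ref{thm-2} for non-invertible maps are
deduced from these two theorems in \cite[Section 3.3]{HLY} through the natural
extension, and we have nothing to add to that step. Our argument still relies on
an invariant measure, so it is not the topological or combinatorial proof asked
for at the end of \cite{HLY}.

\end{document}
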